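\documentclass[letterpaper,11pt]{article}
\title{Capped VCG Auctions with a Single Sample}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{natbib}
\setcitestyle{authoryear,open={[},close={]}}
\usepackage[hidelinks]{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem*{main}{Main Theorem}
\newtheorem*{edmonds}{Theorem}
\newcommand{\LW}{\mathrm{LW}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}
\maketitle

\begin{abstract}
Sato (2023) proved that, in two-sided markets with budget-constrained buyers, one sample per seller suffices for a truthful, individually rational, and budget-balanced mechanism whose expected liquid welfare and social welfare are at least $1/4$ and $1/2$, respectively, of the expected optimal liquid welfare. We give a short proof of this theorem, including polymatroid constraints and both divisible and indivisible goods. In place of the clinching auction, we run VCG after capping each buyer's marginal value at her budget divided by her quantity. A single first-order inequality then yields truthfulness, budget feasibility, and both welfare bounds. The only outside result we need is Edmonds' polymatroid intersection theorem, which is used once, for indivisible goods.
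\end{abstract}

\section{Introduction}
In a \textit{two-sided market}, a platform must elicit private valuations from buyers and sellers without paying out more than it collects. These requirements conflict with efficiency already in bilateral trade \citep{MS1983}. \citet{DFLLR2021} showed that no constant fraction of the optimal \textit{social welfare} (SW) is attainable without prior information under \textit{dominant strategy incentive compatibility} (DSIC), \textit{individual rationality} (IR), and \textit{budget balance} (BB). They also showed that one sample of each seller's valuation is enough to attain half of it.

\citet{S2023} carried this positive result over to buyers with budgets. The benchmark there is the optimal \textit{liquid welfare} (LW) \citep{DL2014,ST2013}, in which a buyer's value counts only up to her budget. This paper gives a simpler proof of Sato's main theorem.

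\subsection{Where Does the Difficulty Lie?}
Sato's proof, the only earlier one we know, follows the execution of the polyhedral clinching auction \citep{GMP2015,HS2022}. It combines a chain of tight sets, an explicit LW optimal allocation, invariants for the remaining supply, and a backward induction on future payments. Indivisible goods require a second auction with its own analysis \citep{HS2023}.

The theorem, however, only asks for some mechanism, so we may choose one that is easier to analyze. The obvious candidate is VCG on the truncated valuations $\min(v_ix,B_i)$, where $v_i$ is the value per unit and $B_i$ is the budget, but it is not truthful \citep{DL2014}. We truncate the \textit{marginal} value instead, and value the $t$-th unit of buyer $i$ at $\min(v_i,B_i/t)$. Once the cap binds, a higher bid does not raise the marginal value, so a buyer cannot obtain further units by overbidding. Moreover, the VCG payment for $x$ units is at most $x$ times the last marginal value, and hence is within the budget.

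\subsection{Our Contributions}
We prove the following theorem in the model of Section 2.

\begin{main}[\citet{S2023}]
In two-sided markets with public budgets and polymatroid constraints, for both divisible and indivisible goods, there is a budget-feasible single-sample mechanism that satisfies DSIC, IR, and BB, and for which
\[
\mathbb E[\LW]\ge \tfrac14\,\mathbb E[\OPT]\qquad\text{and}\qquad \mathbb E[\SW]\ge \tfrac12\,\mathbb E[\OPT],
\]
where $\OPT$ is the optimal LW.
\end{main}

As in Sato's formal statement (Theorems 5.4 and 5.5 there), BB means weak budget balance. Our mechanism is deterministic given the samples. It has no price increment, so we need neither the grid of bids nor the bound on the increment that Sato's divisible case assumes.

The proof rests on the first-order optimality condition of one concave program (Lemma~\ref{first}). Applied to one buyer, it gives budget feasibility and DSIC. Applied to all buyers, it shows that LW computed with \textit{doubled} budgets is at least the optimal LW. This one bound replaces the separate analyses of LW and SW.

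\subsection{Related Works}
\paragraph{Single-Sample Mechanisms.}
Our treatment of sellers is that of the adjusted-objective VCG mechanism of \citet{DFLLR2021}, which builds on \citet{BD2014}. Each seller is offered her sample as a price, and the prices are subtracted from the VCG objective. Our proof of BB is theirs as well. The device of pairing two runs, with valuations and samples exchanged, and splitting an optimum between them follows \citet{S2023}, who adapted the reduction of \citet{DFLLR2021}.

\paragraph{Market Equilibria with Budgets.}
The closest one-sided mechanism is the uniform price auction of \citet{DL2014}. It allocates one divisible good at the market-clearing price, charges Myerson payments, and attains half of the optimal LW. Our allocation rule extends theirs to constrained markets with seller costs and to indivisible goods. For divisible goods, our objective is, up to constants, the quasi-linear Eisenberg--Gale objective \citep{C2017}, which also describes first-price pacing equilibria \citep{C2022}. \citet{AK2026} extend that description to general convex environments and prove a $1/2$ bound on LW for pacing equilibria of pay-your-bid mechanisms. Thus neither the objective nor the factor $1/2$ for such allocations is new. What we add is that VCG payments for this objective are truthful and budget feasible in the whole of Sato's model, together with the short derivation of the theorem from one inequality.

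\subsection{Organization of the Paper}
Section 2 fixes the model. Section 3 defines the capped VCG auction and proves its incentive properties, and Section 4 bounds its efficiency. Section 5 adds strategic sellers and proves the Main Theorem. Section 6 proves the one lemma specific to indivisible goods, and Section 7 comments on the scope of the argument.

\paragraph{Notation.}
For $w\in\mathbf R^E_+$ and $F\subseteq E$, we write $w(F):=\sum_{e\in F}w_e$. The set of edges at a node $k$ is $E_k$. A monotone submodular function $f:2^U\to\mathbf R_+$ with $f(\emptyset)=0$ defines the \textit{polymatroid} $\{w\in\mathbf R_+^U: w(F)\le f(F)\ (F\subseteq U)\}$, which is called \textit{integer} if $f$ is integer-valued.

\section{Our Model}
The market is a bipartite graph $(N,M,E)$ of buyers $N$ and sellers $M$. Buyer $i$ has a private valuation $v_i>0$ per unit, a bid $v'_i>0$, and a public budget $B_i\in(0,\infty]$. (Buyers with zero budget add nothing to LW and are deleted at the outset.) Seller $j$ has a private valuation $\rho_j>0$ per unit, a bid $\rho'_j>0$, and a supply $s_j$. Her sales must lie in a public polymatroid on $E_j$, defined by a function $f_j$ with $f_j(E_j)\le s_j$. A plain supply constraint is the case $f_j(F)=s_j$ for $F\ne\emptyset$. Let
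\[
P:=\{w\in\mathbf R^E_+ : w(F)\le f_j(F)\ \ (j\in M,\ F\subseteq E_j)\}.
\]
The set of feasible transactions is $D:=P$ for \textit{divisible} goods. For \textit{indivisible} goods, every $f_j$ is integer-valued and $D:=P\cap\mathbf Z^E$. In both cases, $D$ is compact and is closed under setting coordinates to zero.

A mechanism outputs $w\in D$, payments $p\in\mathbf R_+^N$, and revenues $r\in\mathbf R_+^M$. Buyer $i$ receives $x_i:=w(E_i)$ units. Her utility is $v_ix_i-p_i$ if $p_i\le B_i$, and $-\infty$ otherwise. The utility of seller $j$ is $r_j-\rho_jw(E_j)$. We require the following, whatever the other bids and the samples are:
\begin{itemize}
\item Budget feasibility: $p_i\le B_i$ for every buyer $i$.
\item DSIC: bidding her valuation maximizes a participant's utility.
\item IR: bidding her valuation gives a participant nonnegative utility.
\item BB: $p(N)\ge r(M)$.
\end{itemize}

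For $\beta\in\{1,2,\infty\}$, define
\[
W_\beta(w;\rho):=\sum_{i\in N}\min\bigl(v_iw(E_i),\,\beta B_i\bigr)+\sum_{j\in M}\rho_j\bigl(s_j-w(E_j)\bigr).
\]
Then $\LW:=W_1$, $\SW:=W_\infty$, and $\OPT(\rho):=\max_{y\in D}W_1(y;\rho)$. We will bound the intermediate quantity $W_2$, which controls both objectives:
\begin{equation}\label{sandwich}
\SW\ge W_2\qquad\text{and}\qquad \LW\ge \tfrac12W_2.
\end{equation}

The buyers' valuations are arbitrary and fixed. The sellers' valuations $\rho_j$ are drawn independently from unknown distributions. A \textit{single-sample mechanism} sees, besides the bids and the public data, one independent sample $\tilde\rho_j$ from the distribution of each seller $j$. Expectations are taken over $\rho$ and $\tilde\rho$ under truthful bidding.

\section{Capped VCG Auctions with Fixed Seller Prices}
In Sections 3 and 4, we fix a set $M'\subseteq M$ of sellers who offer their goods at given unit prices $c_j>0$. Let
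\[
P':=\{y\in P: y(E_j)=0\ (j\notin M')\},\qquad D':=D\cap P',\qquad C(y):=\sum_{j\in M}c_j\,y(E_j).
\]

\subsection{Mechanism}
For $t>0$, the \textit{cap} of buyer $i$ is $\kappa_i(t):=B_i/t$ for divisible goods and $\kappa_i(t):=B_i/\lceil t\rceil$ for indivisible goods. Her capped marginal value and capped valuation are
\[
\mu_i(t):=\min\bigl(v'_i,\kappa_i(t)\bigr),\qquad \varphi_i(x):=\int_0^x\mu_i(t)\,dt.
\]
Since $\mu_i$ is nonincreasing and left-continuous, $\varphi_i$ is concave, with left derivative $\mu_i(x)$ and right derivative $\mu_i(x+):=\lim_{t\downarrow x}\mu_i(t)$. For $I\subseteq N$, define the continuous concave function
\[
\Phi_{-I}(y):=\sum_{k\in N\setminus I}\varphi_k\bigl(y(E_k)\bigr)-C(y).
\]
We write $\Phi:=\Phi_{-\emptyset}$ and $\Phi_{-i}:=\Phi_{-\{i\}}$. Algorithm~\ref{cvcg} is the VCG mechanism \citep{V1961,C1971,G1973} for the objective $\Phi$. Ties are broken using a fixed ordering of $E$. All maxima exist because $D'$ is compact.

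\begin{algorithm}[htb]
\caption{Capped VCG auction ${\rm CVCG}(M',c,v')$}\label{cvcg}
\begin{algorithmic}[1]
\STATE Let $w$ be the lexicographically largest maximizer of $\Phi$ over $D'$.
\STATE $p_i:=h_i-\Phi_{-i}(w)$, where $h_i:=\max\{\Phi_{-i}(y): y\in D',\ y(E_i)=0\}$ \ $(i\in N)$.
\STATE $r_j:=c_j\,w(E_j)$ \ $(j\in M)$.
\end{algorithmic}
\end{algorithm}

\subsection{The First-Order Inequality}
The next lemma is trivial for divisible goods, where $D'=P'$. The indivisible case is proved in Section~6.

\begin{lemma}\label{integral}
The vector $w$ maximizes $\Phi$ over all of $P'$.
\end{lemma}

We can therefore differentiate along the segment from $w$ to any other feasible vector.

\begin{lemma}\label{first}
Let $y\in D'$. Put $x_i:=w(E_i)$ and $z_i:=y(E_i)$, and let $q_i:=\mu_i(x_i)$ if $z_i<x_i$ and $q_i:=\mu_i(x_i+)$ otherwise. Then the following hold:
\begin{itemize}
\item[(i)] $\displaystyle\sum_{i\in I}q_i(z_i-x_i)\le\Phi_{-I}(w)-\Phi_{-I}(y)$ for every $I\subseteq N$.
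\item[(ii)] $0\le q_i\le v'_i$ and $q_ix_i\le B_i$. If $z_i>x_i$, then $q_iz_i\ge\min(v'_iz_i,B_i)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) For $0<\lambda\le1$, the point $w+\lambda(y-w)$ lies in $P'$. By Lemma~\ref{integral} and the concavity of $\Phi_{-I}$,
\[
0\ge\Phi\bigl(w+\lambda(y-w)\bigr)-\Phi(w)\ge\sum_{i\in I}\Bigl(\varphi_i\bigl(x_i+\lambda(z_i-x_i)\bigr)-\varphi_i(x_i)\Bigr)+\lambda\bigl(\Phi_{-I}(y)-\Phi_{-I}(w)\bigr).
\]
Divide by $\lambda$ and let $\lambda\downarrow0$.

(ii) Clearly $0\le q_i\le v'_i$. If $x_i>0$, then $q_i\le\mu_i(x_i)\le B_i/x_i$. If $z_i>x_i$, then $q_i\ge\mu_i(z_i)=\min(v'_i,B_i/z_i)$, because $z_i$ is an integer when goods are indivisible.
\end{proof}

\subsection{Basic Properties}
\begin{theorem}\label{properties}
Algorithm~\ref{cvcg} satisfies budget feasibility and BB, as well as IR and DSIC for buyers.
\end{theorem}
\begin{proof}
The first three properties follow from
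\begin{equation}\label{payment}
\sum_{j:\,ij\in E}c_jw_{ij}\ \le\ p_i\ \le\ \min(v'_ix_i,B_i)\qquad(i\in N),
\end{equation}
since the left-hand sides sum to $r(M)$. For the lower bound, set the coordinates of $w$ in $E_i$ to zero. The resulting vector is a candidate for $h_i$, so $h_i\ge\Phi_{-i}(w)+\sum_{j}c_jw_{ij}$. For the upper bound, apply Lemma~\ref{first} with $I=\{i\}$ to a vector $y$ attaining $h_i$. As $z_i=0$, part (i) reads $p_i\le q_ix_i$, and part (ii) gives $q_ix_i\le\min(v'_ix_i,B_i)$.

For DSIC, fix the other bids. Let plain symbols refer to the truthful bid of buyer $i$, and symbols with hats to another bid. Neither $h_i$ nor $\Phi_{-i}$ depends on her bid. Hence Lemma~\ref{first} (i), with $I=\{i\}$ and $y=\hat w$, gives
\[
\hat p_i-p_i=\Phi_{-i}(w)-\Phi_{-i}(\hat w)\ge q_i(\hat x_i-x_i).
\]
If $\hat x_i\le x_i$ or $q_i=v_i$, the right-hand side is at least $v_i(\hat x_i-x_i)$, so the deviation does not pay.

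We show that the remaining case, $\hat x_i>x_i$ and $q_i<v_i$, cannot occur. In this case $\mu_i(t)\le q_i<v_i$ for all $t>x_i$, and thus $\mu_i(t)=\kappa_i(t)\ge\hat\mu_i(t)$ for these $t$. Integrating from $x_i$ to $\hat x_i$ gives the middle inequality in
\[
0\le\hat\Phi(\hat w)-\hat\Phi(w)\le\Phi(\hat w)-\Phi(w)\le0,
\]
and the outer ones hold by optimality. So $w$ and $\hat w$ both maximize $\Phi$ and both maximize $\hat\Phi$. The tie-breaking rule forces $w=\hat w$, contradicting $\hat x_i>x_i$.
\end{proof}

\section{Efficiency Guarantee for Capped VCG Auctions}
We now apply Lemma~\ref{first} to all buyers at once.

\begin{theorem}\label{efficiency}
If the buyers bid truthfully in Algorithm~\ref{cvcg}, then for every $y\in D'$,
\[
\sum_{i\in N}\min\bigl(v_iw(E_i),2B_i\bigr)-C(w)\ \ge\ \sum_{i\in N}\min\bigl(v_iy(E_i),B_i\bigr)-C(y).
\]
\end{theorem}
\begin{proof}
In the notation of Lemma~\ref{first}, we claim that each buyer $i$ satisfies
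\begin{equation}\label{pointwise}
\min(v_iz_i,B_i)+q_i(x_i-z_i)\le\min(v_ix_i,2B_i).
\end{equation}
We use part (ii) of the lemma. If $z_i>x_i$, the left-hand side is at most $q_ix_i\le\min(v_ix_i,B_i)$. If $z_i\le x_i$, it is at most $v_iz_i+v_i(x_i-z_i)=v_ix_i$, and also at most $B_i+q_ix_i\le2B_i$. This proves \eqref{pointwise}.

Part (i) with $I=N$ states that $\sum_{i\in N}q_i(x_i-z_i)\ge C(w)-C(y)$. Summing \eqref{pointwise} over $i$ completes the proof.
\end{proof}

\section{Single-Sample Extension of Capped VCG Auctions}
\subsection{Our Mechanism}
Algorithm~\ref{sample} uses the samples as the sellers' prices.

\begin{algorithm}[htb]
\caption{Single-sample mechanism}\label{sample}
\begin{algorithmic}[1]
\STATE $M':=\{j\in M:\rho'_j\le\tilde\rho_j\}$.
\STATE Output the allocation $(w,p,r)$ of ${\rm CVCG}(M',\tilde\rho,v')$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{properties2}
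Algorithm~\ref{sample} satisfies budget feasibility, DSIC, IR, and BB.
\end{theorem}
\begin{proof}
The buyers' bids affect neither $M'$ nor the prices, so Theorem~\ref{properties} leaves only the sellers to consider. A bid $\rho'_j>\tilde\rho_j$ gives seller $j$ utility zero. All bids $\rho'_j\le\tilde\rho_j$ lead to the same $w$ and give her $(\tilde\rho_j-\rho_j)w(E_j)$. The truthful bid selects the second option exactly when $\tilde\rho_j-\rho_j\ge0$. It is therefore optimal, and its utility is nonnegative.
\end{proof}

\subsection{Efficiency Guarantees}
For $a,b\in\mathbf R^M$ with positive entries, let $A(a,b):=W_2(w;a)$, where $w$ is the output of Algorithm~\ref{sample} under truthful bidding when the sellers' valuations are $a$ and the samples are $b$.

\begin{theorem}\label{pair}
For all $a$ and $b$, we have $A(a,b)+A(b,a)\ge\OPT(a)$.
\end{theorem}
\begin{proof}
Let $y\in D$ attain $\OPT(a)$. Write $y=y^1+y^2$, where $y^1$ keeps the transactions of the sellers with $a_j\le b_j$, and $y^2$ keeps the rest.

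In the run with valuations $a$ and samples $b$, only sellers with $a_j\le b_j$ trade, so $\sum_ja_jw(E_j)\le C(w)$. Moreover, $y^1\in D'$ in this run. Theorem~\ref{efficiency} gives the first inequality below, and the second follows in the same way from the run with $a$ and $b$ exchanged:
\begin{align*}
A(a,b)&\ge\sum_{j\in M}a_js_j+\sum_{i\in N}\min\bigl(v_iy^1(E_i),B_i\bigr)-\sum_{j\in M}b_jy^1(E_j),\\
A(b,a)&\ge\sum_{j\in M}b_js_j+\sum_{i\in N}\min\bigl(v_iy^2(E_i),B_i\bigr)-\sum_{j\in M}a_jy^2(E_j).
\end{align*}
Add them, and use the subadditivity of $t\mapsto\min(v_it,B_i)$ together with $y^1(E_j)\le s_j$ and $y^2(E_j)\le y(E_j)$. We obtain
\[
A(a,b)+A(b,a)\ge\sum_{i\in N}\min\bigl(v_iy(E_i),B_i\bigr)+\sum_{j\in M}a_j\bigl(s_j-y(E_j)\bigr)=\OPT(a).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Main Theorem]
Use Algorithm~\ref{sample}, which has the required properties by Theorem~\ref{properties2}. The pairs $(\rho,\tilde\rho)$ and $(\tilde\rho,\rho)$ have the same distribution. Hence Theorem~\ref{pair} gives $\mathbb E[A(\rho,\tilde\rho)]\ge\frac12\mathbb E[\OPT(\rho)]$, and both welfare bounds follow from \eqref{sandwich}.
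\end{proof}

The market of Example 5.6 in \citet{S2023} shows that both constants are tight for our mechanism too.

\begin{example}
One seller has one divisible unit, and her valuation is uniform on $(0,\Delta)$ with $\Delta<1$. Two buyers have $(v_1,B_1)=(1,\infty)$ and $(v_2,B_2)=(k,1)$ with $k>1$, so $\OPT=2-1/k$. The seller participates with probability $1/2$. Buyer 2 then receives the whole unit, because $\mu_2>1=\mu_1$ on $(0,1)$. As $\Delta\to0$, we get $\mathbb E[\LW]\to1/2$ and $\mathbb E[\SW]\to k/2$. The LW ratio tends to $1/4$ as $k\to\infty$, and the SW ratio tends to $1/2$ as $k\to1$.
\end{example}

\section{Indivisible Goods}
It remains to prove Lemma~\ref{integral} for indivisible goods. We use the following classical result.

\begin{edmonds}[\citet{E1970}; see {\citet[Chapter 46]{S2003}}]
Every vertex of the intersection of two integer polymatroids on the same ground set is an integer vector.
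\end{edmonds}

\begin{proof}[Proof of Lemma~\ref{integral}]
It suffices to find an integer maximizer of $\Phi$ over $P'$. Take any maximizer $w^*$, and put $u_i:=\lfloor w^*(E_i)\rfloor+1$. On the ground set $E\cup N$, consider
\[
Q_1:=P'\times[0,1]^N,\qquad Q_2:=\{(y,\sigma)\in\mathbf R_+^{E}\times\mathbf R_+^N: y(E_i)+\sigma_i\le u_i\ (i\in N)\}.
\]
Each is a direct product of integer polymatroids, and hence an integer polymatroid. The points of $Q_1\cap Q_2$ with $y(E_i)+\sigma_i=u_i$ for all $i$ form a face $R$, which contains a point with $y=w^*$. On $R$ we have $y(E_i)\in[u_i-1,u_i]$, and $\varphi_i$ is affine on this interval. Thus $\Phi(y)$ is affine on $R$, and some vertex $(y,\sigma)$ of $R$ has $\Phi(y)\ge\Phi(w^*)$. This vertex is an integer vector by Edmonds' theorem.
\end{proof}

\section{Discussions}
The proof uses less than the model provides. Submodularity enters only in Section 6. For divisible goods, the Main Theorem therefore holds for every nonempty, compact, convex, downward-closed $P\subseteq\mathbf R_+^E$ that respects the supplies, including constraints that couple different sellers. Independence enters only through the symmetry between $\rho$ and $\tilde\rho$. The sellers' valuations may thus be correlated, provided that $\tilde\rho$ is an independent draw from their joint distribution.

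Since we change the mechanism, we do not reprove Sato's guarantees for the clinching auction itself, and we do not claim its Pareto optimality. Our auction does meet the same welfare bounds with truthful sellers: for $M'=M$ and $c=\rho$, Theorem~\ref{efficiency} gives $\SW\ge\OPT$ and $\LW\ge\frac12\OPT$. The question raised by \citet{S2023} of whether another single-sample mechanism can improve on $1/4$ for LW is not settled here.

\begin{thebibliography}{99}
\bibitem[Afiouni and Kroer(2026)]{AK2026}
S.~Afiouni and C.~Kroer. Pacing equilibria in abstract mechanisms. arXiv:2609.27285, 2026.

\bibitem[Blumrosen and Dobzinski(2014)]{BD2014}
L.~Blumrosen and S.~Dobzinski. Reallocation mechanisms. In \textit{Proc.\ EC}, 2014.

\bibitem[Clarke(1971)]{C1971}
E.~H. Clarke. Multipart pricing of public goods. \textit{Public Choice}, 11, 1971.

\bibitem[Cole et~al.(2017)]{C2017}
R.~Cole, N.~Devanur, V.~Gkatzelis, K.~Jain, T.~Mai, V.~Vazirani, and S.~Yazdanbod. Convex program duality, Fisher markets, and Nash social welfare. In \textit{Proc.\ EC}, 2017.

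\bibitem[Conitzer et~al.(2022)]{C2022}
V.~Conitzer, C.~Kroer, D.~Panigrahi, O.~Schrijvers, N.~Stier-Moses, E.~Sodomka, and C.~Wilkens. Pacing equilibrium in first price auction markets. \textit{Management Science}, 68, 2022. arXiv:1811.07166.

\bibitem[Dobzinski and Paes~Leme(2014)]{DL2014}
S.~Dobzinski and R.~Paes~Leme. Efficiency guarantees in auctions with budgets. In \textit{Proc.\ ICALP}, 2014. arXiv:1304.7048.

\bibitem[D\"utting et~al.(2021)]{DFLLR2021}
P.~D\"utting, F.~Fusco, P.~Lazos, S.~Leonardi, and R.~Reiffenh\"auser. Efficient two-sided markets with limited information. In \textit{Proc.\ STOC}, 2021. Journal version: \textit{SIAM Journal on Computing}, 55(1):65--92, 2026.

\bibitem[Edmonds(1970)]{E1970}
J.~Edmonds. Submodular functions, matroids, and certain polyhedra. In \textit{Combinatorial Structures and Their Applications}, pages 69--87. Gordon and Breach, 1970.

\bibitem[Goel et~al.(2015)]{GMP2015}
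G.~Goel, V.~Mirrokni, and R.~Paes~Leme. Polyhedral clinching auctions and the AdWords polytope. \textit{Journal of the ACM}, 62, 2015.

\bibitem[Groves(1973)]{G1973}
T.~Groves. Incentives in teams. \textit{Econometrica}, 41, 1973.

\bibitem[Hirai and Sato(2022)]{HS2022}
H.~Hirai and R.~Sato. Polyhedral clinching auctions for two-sided markets. \textit{Mathematics of Operations Research}, 47, 2022.

\bibitem[Hirai and Sato(2023)]{HS2023}
H.~Hirai and R.~Sato. Polyhedral clinching auctions for indivisible goods. arXiv:2303.00231, 2023.

\bibitem[Myerson and Satterthwaite(1983)]{MS1983}
R.~B. Myerson and M.~A. Satterthwaite. Efficient mechanisms for bilateral trading. \textit{Journal of Economic Theory}, 29, 1983.

\bibitem[Sato(2023)]{S2023}
R.~Sato. Polyhedral clinching auctions with a single sample. arXiv:2302.03458, 2023.

\bibitem[Schrijver(2003)]{S2003}
A.~Schrijver. \textit{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.

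\bibitem[Syrgkanis and Tardos(2013)]{ST2013}
V.~Syrgkanis and \'E.~Tardos. Composable and efficient mechanisms. In \textit{Proc.\ STOC}, 2013.

\bibitem[Vickrey(1961)]{V1961}
W.~Vickrey. Counterspeculation, auctions, and competitive sealed tenders. \textit{Journal of Finance}, 16, 1961.
\end{thebibliography}

\end{document}
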